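# A short proof that the loop invariants are asymptotically multiplicative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Yoon showed that the loop invariants of the cyclic covers of a cusped hyperbolic 3-manifold grow linearly, up to an exponentially small error. We give a short elementary proof, based on an Euler characteristic count for Feynman diagrams that wind around the cover. It needs no non-resonance hypothesis. The rate of the error is governed by the root of the twisted 1-loop polynomial nearest the unit circle. The original statement names the farthest root, and an appendix shows by an example that this has to be corrected.

## 1. Known results and what is new

Let $M$ be an oriented one-cusped hyperbolic 3-manifold with invariant trace field $F$. Let $\mathcal T$ be an ideal triangulation of $M$ with shapes $z_1,\dots,z_N\in F\setminus\{0,1\}$. As in [GY, §3.2], fix $\alpha:\pi_1M\to\mathbb Z$ taking the value $1$ on some peripheral curve. The *longitude* is the simple peripheral curve on which $\alpha$ vanishes. Write $\mathcal T^{(n)}$ for the lift of $\mathcal T$ to the $n$-fold cyclic cover.

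Dimofte and Garoufalidis [DG] defined the connected $\ell$-loop invariants $\Phi_\ell(\mathcal T)\in F$ for $\ell\ge2$. Their topological invariance is proved in [GSW]. As in [GY], we take them with respect to the longitude. Let $\delta(t)\in F[t^{\pm1}]$ be the twisted 1-loop polynomial of [GY1] divided by $t-1$, and let $E$ be its splitting field over $F$.

Assume that $\delta$ has no zero on the unit circle. Put
$$\rho=\max_{\delta(\lambda)=0}\min\big(|\lambda|,|\lambda|^{-1}\big)<1,$$
and let $q$ be the largest multiplicity of a root attaining this maximum. If there are no roots, take $q=1$ and any $\rho\in(0,1)$.

**Theorem 1.** *For every $\ell\ge2$ there is a number $\Psi_\ell(\mathcal T)$ such that:*

1. $\Phi_\ell(\mathcal T^{(n)})=n\Psi_\ell(\mathcal T)+O\big(n^{q(\ell-1)}\rho^n\big)$. *In particular, the error is $O(n^{\ell-1}\rho^n)$ if $\delta$ has simple roots.*
2. $\Psi_\ell(\mathcal T)\in E$.
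3. *$\Psi_\ell(\mathcal T)$ is a weighted sum, over $\ell$-loop Feynman diagrams, of integrals of rational differential forms over tori.*
4. $\Psi_\ell(\mathcal T^{(n)})=n\Psi_\ell(\mathcal T)$ *for all $n\ge1$.*

This contains the main theorem of Garoufalidis and Yoon [GY, Theorem 1.1], with the correction described below. They also assume that $b_1(M)=1$ and that $\delta$ is palindromic and *non-resonant*. This means that its roots are $\lambda_1^{\pm1},\dots,\lambda_r^{\pm1}$ with the $\lambda_j$ multiplicatively independent, which forces $q=1$.

Theirs is the only previous proof I know. It block-diagonalizes the Neumann–Zagier matrices and rewrites the invariants as sums over flows. It then derives an exact formula for those sums [GY, Theorem 1.2], using Brion's formula for lattice polytopes and a partial fraction reduction that relies on non-resonance. Finally it combines that formula with Euler–Maclaurin summation.

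**What is new.**

* The proof in Section 3 bypasses the exact formula and uses no result of [GY]. The error term, including the power $n^{\ell-1}$, comes from one short lemma about graphs.
* Non-resonance is replaced by simplicity of the roots, and the bound is explicit for repeated roots.
* The error term is corrected. In [GY] it is printed as $O(n^{\ell-1}\|\delta\|^{-n})$, where $\|\delta\|$ is the *largest* modulus of a root. This agrees with Theorem 1 when $\delta$ is quadratic and palindromic, but it is false in general:

**Proposition 2.** *There is a triangulated manifold satisfying all the hypotheses of [GY, Theorem 1.1], with $\|\delta\|^{-1}\approx0.11$ and $\rho\approx0.53$, such that*
$$\big|\Phi_2(\mathcal T^{(n)})-n\Psi_2(\mathcal T)\big|\sim C\,n\rho^n\quad\text{for some } C>0.$$

So $\rho$ cannot be improved in general. Proposition 2 is proved in the appendix and plays no part in the proof of Theorem 1.

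**Borrowed ideas.** Expanding periodic Feynman diagrams by winding numbers is Lüscher's method [L]. Relation (3) below comes from the proof of [GY1, Theorem 1.7], and we reprove it. The sum over orderings in Step 4 is the device of time-ordered perturbation theory.

## 2. Definitions

**Rows.** Choose a quad type in each tetrahedron. That is, label its three pairs of opposite edges by symbols $Z_j,Z_j',Z_j''$, corresponding to the shapes $z_j$, $z_j'=1/(1-z_j)$ and $z_j''=1-1/z_j$. Impose $Z_j+Z_j'+Z_j''=0$.

The *row* of an edge is the sum of the symbols around it. The edge rows add up to zero, since each symbol occurs twice. The *row* of an oriented normal curve in the triangulated cusp torus is the signed sum of the corners it cuts off, with sign $+$ for corners on its left. We eliminate the $Z'_j$ and record a row by its coefficients of $Z$ and of $Z''$.

Let $(\hat A\,|\,\hat B)$ consist of the rows of the first $N-1$ edges and of the longitude. Put $\Delta=\operatorname{diag}(z_j')$. Fix a *flattening*: integers with $f_j+f_j'+f_j''=1$ that add up to $2$ around each edge and to $0$ along the longitude. The propagator $\Pi$, a symmetric matrix, and a vector $u$ are given by
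$$(\hat B\Delta-\hat A)\,\Pi=\hat B,\qquad \hat Bu=\hat Af. \tag{1}$$
As in [DG], the quads of $\mathcal T$ are chosen so that $\hat B$ is invertible. Thus $\Pi=(\Delta-\hat B^{-1}\hat A)^{-1}$.

**Diagrams.** We state the Feynman rules of [DG, §1.6] with the coefficient of $\hbar^{\ell-1}$ already extracted. An *$\ell$-loop diagram* is a connected graph $G$, possibly with self-loops and multiple edges, with an integer $p(v)\ge0$ at each vertex such that
$$\varepsilon(v):=p(v)-1+\tfrac12\deg v>0,\qquad \sum_v\varepsilon(v)=\ell-1. \tag{2}$$
There are finitely many. Orient each edge $e$ arbitrarily, from $e^-$ to $e^+$. Then
$$\Phi_\ell(\mathcal T)=\sum_{G,\iota}\gamma(G,\iota)\prod_e\Pi_{\iota(e^-),\iota(e^+)},\qquad \gamma(G,\iota)=\frac1{|\operatorname{Aut}G|}\prod_v\gamma_{\deg v,\,p(v)}(\iota(v)),$$
where $\iota$ runs over the labellings of the vertices by $\{1,\dots,N\}$. With $\beta_p$ the Bernoulli numbers ($\beta_1=\frac12$), the vertex weights are
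$$\gamma_{k,p}(j)=(-1)^k\frac{\beta_p}{p!}\operatorname{Li}_{2-k-p}(z_j^{-1})+\begin{cases}-\frac12(u_j+f_j'')&(k,p)=(1,1),\\ \frac18f_ju_j&(k,p)=(0,2),\\0&\text{otherwise.}\end{cases}$$
They lie in $F$. The diagram without edges is the vacuum term of [DG].

**Covers.** As in [GY], $\mathcal T^{(n)}$ carries the lifted data. Every row of $\mathcal T^{(n)}$ projects to a row of $\mathcal T$. So the flattening lifts to a flattening, and the lift of $u$ solves the second equation of (1) for the matrices $\hat A_n,\hat B_n$ of the cover. Hence each tetrahedron of the cover has the same vertex weights as its image.

The formulas of [GY] presuppose that $\hat B_n$ is invertible. Ours agree with them in that case and make sense for every $n$.

**Twisted matrices.** Lift each edge, each tetrahedron and the longitude to the infinite cyclic cover. Record the $k$-th translate of a tetrahedron by a factor $t^k$. This gives edge rows $r_1(t),\dots,r_N(t)$ and a longitude row $r_0(t)$ over $\mathbb Z[t^{\pm1}]$.

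Let $(A(t)\,|\,B(t))$ have rows $r_1,\dots,r_N$, and let $(\hat A(t)\,|\,\hat B(t))$ have rows $r_1,\dots,r_{N-1},r_0$. Put
$$K(t)=B(t)\Delta-A(t),\qquad \hat K(t)=\hat B(t)\Delta-\hat A(t),\qquad \Pi(t)=K(t)^{-1}B(t).$$
Up to an irrelevant unit of $F[t^{\pm1}]$, the definition of $\delta$ is $\det K(t)=(t-1)\delta(t)$.

## 3. Proof of Theorem 1

### Step 1. The propagator of the cover

Let $S$ be the cyclic shift matrix on $\mathbb Z/n$, with entries $S_{x,x+1}=1$. Its eigenvalues are roots of unity, so $\delta(S)$ is invertible.

**Lemma 3.** *The entries of $\delta(t)\Pi(t)$ lie in $F[t^{\pm1}]$, and the propagator of $\mathcal T^{(n)}$ is $\Pi(S)$.*

*Proof.* In the infinite cyclic cover, two consecutive lifts of the longitude bound an annulus in the cusp. It contains one lift of each of the two ends of each edge.

The row of the oriented boundary of this annulus is the sum of the rows of the edges ending in it, counted once for each end. To see this, cut the annulus along the sides of the cusp triangles and consider the difference of the two sums. A corner piece, or a strip between parallel arcs, contributes two opposite terms. A central piece contributes $Z+Z'+Z''=0$. Therefore
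$$\pm(t-1)\,r_0(t)=\sum_{i=1}^N c_i(t)\,r_i(t),\qquad c_i\in\mathbb Z[t^{\pm1}],\quad c_i(1)=2. \tag{3}$$

It follows that $\hat K(t)\Pi(t)=\hat B(t)$ and $\det\hat K(t)=\pm c_N(t)\delta(t)$. Since $t-1$ and $c_N(t)$ are coprime, suitable multiples $X,Y$ of the adjugates of $K,\hat K$ are Laurent polynomial matrices with
$$X(t)K(t)+Y(t)\hat K(t)=\delta(t)I. \tag{4}$$
Multiplying on the right by $\Pi(t)$ gives $\delta\Pi=XB+Y\hat B$, which is the first claim.

Now put $t=S$. The rows of $(A(S)\,|\,B(S))$ and $(\hat A(S)\,|\,\hat B(S))$ are the edge rows of $\mathcal T^{(n)}$ and the rows of the $n$ lifts of the longitude. They include the rows of $(\hat A_n\,|\,\hat B_n)$, so $\Pi(S)$ solves the first equation of (1) for the cover.

Conversely, they all lie in the row span of $(\hat A_n\,|\,\hat B_n)$, by (3) and because the edge rows add up to zero. So (4) shows that $\hat B_n\Delta-\hat A_n$ has full rank, and the solution is unique. ∎

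Expand $\Pi(t)=\sum_{k\in\mathbb Z}P(k)t^k$ on the unit circle. Partial fractions give
$$|P(k)_{ij}|=O\big((1+|k|)^{q-1}\rho^{|k|}\big). \tag{5}$$
By Lemma 3, the propagator from sheet $x$ to sheet $y$ of the cover is
$$P_n(y-x):=\sum_{k\equiv y-x\ (\mathrm{mod}\ n)}P(k).$$

### Step 2. Sorting terms by winding

Fix $G$ and $\iota$. For a vector $a=(a_e)$ of integers indexed by the edges of $G$, put
$$w(a)=\prod_eP(a_e)_{\iota(e^-),\iota(e^+)},\qquad |a|=\sum_e|a_e|.$$
The *period* of $a$ on a cycle of $G$ is the signed sum of the $a_e$ along that cycle. Let $\Lambda_n$ be the set of $a$ whose periods are all divisible by $n$, and $\Lambda_0$ the set of $a$ whose periods all vanish.

A lift of $\iota$ to $\mathcal T^{(n)}$ is a choice of a sheet $h(v)\in\mathbb Z/n$ for each vertex. Its product of propagators is the sum of $w(a)$ over all $a$ with $a_e\equiv h(e^+)-h(e^-)$. Since $G$ is connected, a given $a$ arises from exactly $n$ choices of $h$ if $a\in\Lambda_n$, and from none otherwise. Hence
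$$\Phi_\ell(\mathcal T^{(n)})=n\sum_{G,\iota}\gamma(G,\iota)\sum_{a\in\Lambda_n}w(a). \tag{6}$$
All sums converge absolutely by (5). We define
$$\Psi_\ell(\mathcal T)=\sum_{G,\iota}\gamma(G,\iota)\sum_{a\in\Lambda_0}w(a). \tag{7}$$

### Step 3. The error term

**Lemma 4.** *If $a\in\Lambda_n\setminus\Lambda_0$, then $|a|=n+j$ with $j\ge0$, and at most $\ell-1$ edges have $|a_e|>j$.*

*Proof.* Call a simple cycle *winding* if its period is nonzero. One exists, because simple cycles span the cycle space. The $|a_e|$ along a winding cycle add up to at least $n$. So $j\ge0$, and every winding cycle contains the set $L$ of edges with $|a_e|>j$. We may assume $L\neq\emptyset$.

Let $d=b_1(G)$, and let $H\subset H_1(G;\mathbb Q)$ be the hyperplane of cycles with period zero. For $e\in L$, the graph $G-e$ has no winding cycle, so $H_1(G-e;\mathbb Q)\subset H$. Equality holds, since deleting an edge lowers $b_1$ by at most one. Thus the elements of $H$ avoid all of $L$, and $b_1(G-L)=d-1$. Since $\chi(G-L)=1-d+|L|$, the graph $G-L$ has exactly $|L|$ components.

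Take one of these components. A winding cycle uses every edge that leaves it, so the number of such edges is even. Hence the degrees in $G$ of its vertices have even sum. By (2), the sum of $\varepsilon(v)$ over the component is then a positive integer. These $|L|$ positive integers add up to $\ell-1$. ∎

For fixed $j$, such a vector $a$ is determined by the set $L$, its entries off $L$, all but one of its entries on $L$, and the sign of the remaining entry. Below, $D$ denotes constants independent of $n$ and $j$, and we use $n+j\le n(1+j)$.

By Lemma 4, there are $O\big(n^{\ell-2}(1+j)^D\big)$ such vectors. By Lemma 4 and (5), each satisfies
$$|w(a)|=O\big(n^{(q-1)(\ell-1)}(1+j)^D\rho^{n+j}\big).$$
Summing over $j\ge0$ gives
$$\sum_{a\in\Lambda_n\setminus\Lambda_0}|w(a)|=O\big(n^{q(\ell-1)-1}\rho^n\big).$$
Together with (6) and (7), this proves part 1.

### Step 4. The limit lies in $E$

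Consider functions of an integer $k\ge1$. Let $\mathcal R$ be the $E$-span of the indicator functions of points and of the functions $k^i\mu^k$, where $i\ge0$, $\mu\in E$ and $|\mu|<1$. Three facts are immediate:

* $\mathcal R$ is closed under products.
* If $g\in\mathcal R$, then $\sum_{k\ge1}g(k)\in E$.
* If $g\in\mathcal R$, then $g(k_1+\dots+k_m)$ is a finite sum of products $g_1(k_1)\cdots g_m(k_m)$ with all $g_i\in\mathcal R$.

By partial fractions over $E$, the entries of $P(0)$ lie in $E$, and those of $P(k)$ and $P(-k)$ lie in $\mathcal R$.

Each $a\in\Lambda_0$ has the form $a_e=h(e^+)-h(e^-)$ for a unique integer function $h$ on the vertices with minimum $0$. Such an $h$ is given by an ordered partition of the vertices into level sets, together with the gaps $k_1,\dots,k_m\ge1$ between consecutive levels.

Fix one of the finitely many ordered partitions. Each factor of $w(a)$ is either a constant in $E$ or an element of $\mathcal R$ evaluated at a sum of gaps. Every gap occurs in some factor, because $G$ is connected. So $w(a)$ is an $E$-linear combination of products $g_1(k_1)\cdots g_m(k_m)$ with $g_i\in\mathcal R$, and its sum over the gaps lies in $E$. This proves part 2.

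### Step 5. The integral formula and multiplicativity

Choose a basis $\sigma_1,\dots,\sigma_d$ of $H_1(G;\mathbb Z)$. Put $T_e=\prod_it_i^{\sigma_i(e)}$, where $\sigma_i(e)$ is the coefficient of $e$ in $\sigma_i$. The exponents of $\prod_eT_e^{a_e}$ are the periods of $a$ on the $\sigma_i$. Taking constant terms turns (7) into
$$\Psi_\ell(\mathcal T)=\sum_{G,\iota}\frac{\gamma(G,\iota)}{(2\pi\sqrt{-1})^d}\int_{(S^1)^d}\prod_e\Pi(T_e)_{\iota(e^-),\iota(e^+)}\,\frac{dt_1\cdots dt_d}{t_1\cdots t_d}.$$
This is part 3.

The twisted matrix of $\mathcal T^{(n)}$ in the variable $t^n$ is $K(S')$, where $S'$ is $S$ with its corner entry replaced by $t^n$. The eigenvalues of $S'$ are the $\omega t$ with $\omega^n=1$. So the roots of the polynomial $\delta$ of $\mathcal T^{(n)}$ are the $n$-th powers of those for $\mathcal T$, and part 1 applies to $\mathcal T^{(n)}$. Hence
$$\Psi_\ell(\mathcal T^{(n)})=\lim_{m\to\infty}\frac{\Phi_\ell(\mathcal T^{(nm)})}{m}=n\Psi_\ell(\mathcal T).$$
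This proves part 4 and completes the proof of Theorem 1. ∎

**Remark.** As in [GY], $\Psi_\ell$ inherits topological invariance from $\Phi_\ell$, being the limit of $\Phi_\ell(\mathcal T^{(n)})/n$. (For $\ell=2$ this is up to the usual ambiguity $\frac1{24}\mathbb Z$.) The limit can be taken over those $n$ for which $\hat B_n$ is invertible. Step 1, with $B$ in place of $K$, shows that these include all $n$ prime to a fixed integer.

## Appendix. Proof of Proposition 2

We construct a manifold whose polynomial $\delta$ has a single root $\lambda_1$ of modulus $\rho$. We then show that the coefficient of $n\lambda_1^n$ in $\Phi_2(\mathcal T^{(n)})$ is not integral at a prime above $43$, and so is not zero.

### A.1. The manifold

Take six ideal triangles indexed by $x\in\mathbb Z/6$, with sides $\mathsf a,\mathsf b,\mathsf c$ in the same cyclic order. Glue these three sides of triangle $x$ to the sides of the same name of triangles $1-x$, $-1-x$ and $x+3$ respectively. The result is a once-punctured surface of genus two. Reducing $x$ modulo $2$ makes it a threefold cover of the punctured torus.

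Flip all $\mathsf c$-edges, then all $\mathsf a$-edges, then all $\mathsf b$-edges. In these three rounds, a new triangle takes its index from the old triangle with the same $\mathsf b$-, $\mathsf b$- and $\mathsf a$-side respectively. The gluing rules are then unchanged. Close up by $x\mapsto3-x$ and $\mathsf a\leftrightarrow\mathsf b$. This gives a layered triangulation $\mathcal T$ of a one-cusped threefold cover $M$ of the punctured torus bundle with monodromy $L^2R$.

The first cohomology of the fibre is spanned by the cocycles with values $y_1\sin\theta(x-\frac12)$ on side $\mathsf a$ and $-y_2\sin\theta(x+\frac12)$ on side $\mathsf b$, for $\theta\in\{\pi,\pi/3\}$. Following them through the flips, one finds that the monodromy acts on $(y_1,y_2)$ by
$$-\begin{pmatrix}2\cos\theta&4\cos^2\theta-1\\1&2\cos\theta\end{pmatrix}.$$
Its characteristic polynomial is $(t^2-4t+1)(t+1)^2$, so $b_1(M)=1$.

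The three rounds give the following tetrahedra:

* $U_0,U_1,U_2$ on the pairs of triangles $\{0,3\},\{1,4\},\{2,5\}$;
* $V_+,V_-,V_*$ on $\{0,1\},\{3,4\},\{2,5\}$;
* $W_+,W_-,W_*$ on $\{0,5\},\{2,3\},\{1,4\}$.

Use these names as the symbols, with one prime on the flipped edges. The twisted edge rows are
$$\begin{aligned}
&(1+t)U_1'+V_++V_-+W_++W_-,\\
&U_0'+tU_2'+V_++V_-+2W_*,\qquad U_2'+tU_0'+2V_*+W_++W_-,\\
&W_\pm'+t(U_0+U_1+V_\pm'),\qquad W_*'+t(2U_2+V_*'),\\
&V_\pm'+W_\pm''+W_*''+t(U_0''+U_2''+V_\mp''+V_*''+W_\mp'),\\
&V_*'+W_+''+W_-''+t(2U_1''+V_+''+V_-''+W_*').
\end{aligned}\tag{8}$$

Let $m=(1-\sqrt{-7})/2$, so that $m^2=m-2$ and $F=\mathbb Q(m)$. The complete shapes, lifted from the torus bundle, are $z=-m$ for each $U$ and $z=1-m$ for each $V$ and $W$.

We define $\Phi_2$ using any admissible quads and flattening. These need not be the quads displayed in (8).

### A.2. The polynomial $\delta$

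Substitute into (8) the differentials
$$(d\log z,\ d\log z',\ d\log z'')=(z^{-1}-1,\ 1,\ -z^{-1})\,\xi,$$
with one unknown $\xi$ for each tetrahedron. For any choice of quads, the resulting matrix is $K(t)$ with its columns multiplied by signed monomials in the shapes.

The matrix splits into three blocks. They correspond to vectors that are odd under $+\leftrightarrow-$, vectors that are constant on each letter, and even vectors with sum zero on each letter. In the coordinates $(V_+,W_+)$, $(U,V,W)$ and $(U_1,U_2,V_+,W_+)$, the blocks are
$$\begin{pmatrix}t&1\\1+\frac m2t&-t-\frac m2\end{pmatrix},\qquad
\begin{pmatrix}1+t&m-2&m-2\\(m-3)t&t&1\\(1-m)t&1-mt&t-m\end{pmatrix},$$
$$\begin{pmatrix}1+t&0&m-2&m-2\\-1&t-1&m-2&4-2m\\0&\frac{3-m}2t&t&1\\ \frac{m-1}2t&0&1+\frac m2t&t+\frac m2\end{pmatrix}.$$
Put $s=t+t^{-1}$. Their determinants give, up to a unit,
$$\delta=(s+m)\,(s-10+2m)\,g(s),\qquad g(s)=s^2+(6-m)s+20-10m.$$

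Let $s_1=-m$ and $s_2=10-2m$, and let $s_3,s_4$ be the roots of $g$. Write $s_j=\lambda_j+\lambda_j^{-1}$ with $|\lambda_j|<1$. Then
$$\big(|\lambda_1|,|\lambda_2|,|\lambda_3|,|\lambda_4|\big)\approx(0.53,\ 0.11,\ 0.24,\ 0.21).$$

*Non-resonance.* We first show that the four numbers $d_j=s_j^2-4$ are distinct modulo squares in $F'=F(s_3)$.

The discriminant $29m-46$ of $g$ has norm $2464$, which is not a square, so $g$ is irreducible over $F$. The prime $3$ is inert in $F$, and
$$g\equiv(s-2)(s-m+2)\pmod 3,\qquad g(2)=12(3-m).$$
So for each $j\in\{3,4\}$ there is a prime of $F'$, with residue field $\mathbb F_9$, at which $d_j$ has valuation $1$ and the other three are units. Also, $d_1$ and $d_2$ have norms $32\equiv2$ and $7168\equiv1$ modulo $3$, so exactly one of them is a square in $\mathbb F_9$. This proves the claim.

Consequently $\operatorname{Gal}(E/F')$ acts on the nonzero elements $\lambda_1,\dots,\lambda_4$ of $E^\times\otimes\mathbb Q$ through four distinct characters. They are therefore linearly independent, which is non-resonance. All the hypotheses of [GY] hold.

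### A.3. The leading error coefficient

The twisted symplectic relation $A(t)B(t^{-1})^T=B(t)A(t^{-1})^T$ of [GY1, Theorem 1.2] gives $P(-k)=P(k)^T$. By partial fractions, there are matrices $R_j$ and an integer $k_0\ge1$ with
$$P(k)=\sum_{j=1}^4R_j\lambda_j^k\qquad(k\ge k_0).$$
So for $|k|\le n/2$,
$$P_n(k)=P(k)+R_1\lambda_1^{n+k}+R_1^T\lambda_1^{n-k}+O(0.4^{\,n-|k|}). \tag{9}$$

The theta diagram contributes
$$\frac n{12}\sum_{i,j}\gamma_i\gamma_j\sum_{k\bmod n}P_n(k)_{ij}^3,\qquad \gamma_i:=\gamma_{3,0}(i)=-z_iz_i'^2.$$
Every edge of every other 2-loop diagram is a bridge or a self-loop [DG, §1.7]. After summing over sheets, a bridge contributes $\Pi(1)$ and a self-loop contributes $P_n(0)$. Inserting (9) and using $\rho^{3/2}<0.4$, we get
$$\Phi_2(\mathcal T^{(n)})=n\Psi_2(\mathcal T)+(C_0+C_1)\,n\lambda_1^n+O(n\,0.4^n), \tag{10}$$
where the theta diagram gives
$$C_1=\frac12\sum_{i,j}\gamma_i\gamma_j(R_1)_{ij}\sum_{k\in\mathbb Z}P(k)_{ij}^2\,\lambda_1^k.$$
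The other diagrams give $C_0$. It is a polynomial over $\mathbb Z[1/6]$ in the shapes and the entries of $P(0)$, $R_1$, $\Pi(1)$ and $\Pi(1)u=\hat K(1)^{-1}\hat Af$.

### A.4. The coefficient is not zero

Let $\mathfrak P$ be a prime of $E$ above $43$ with $m\equiv19$. "Integral" and "unit" now refer to $\mathfrak P$. All shapes are units. Modulo $\mathfrak P$,
$$s_1\equiv24,\qquad s_2\equiv15\equiv s_1^2-2,\qquad g\equiv s^2-13s+2.$$
This quadratic has distinct roots and does not vanish at $24$, $15$ or $\pm2$. Hence the eight roots of $\delta$ are units, are distinct modulo $\mathfrak P$, and are not congruent to $\pm1$. By Cramer's rule and partial fractions, all $P(k)$ and $R_j$ are integral, and so are $\hat K(1)^{-1}$, $\Pi(1)$ and $C_0$.

The congruence $s_2\equiv s_1^2-2$ says that $\lambda_1^2\equiv\lambda_2^{\pm1}$. By A.2, some automorphism of $E/F$ inverts exactly one of $\lambda_1,\lambda_2$. So we may choose $\mathfrak P$ with
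$$\lambda_1^2\lambda_2\equiv1.$$

*The residues.* Let $v_j^\pm$ be a primitive integral vector spanning the line $\ker K(\lambda_j^{\pm1})$. Taking residues in $K\Pi=B$ gives $R_j=\kappa_j\,v_j^-(v_j^+)^T$ for an integral scalar $\kappa_j$.

Each $\kappa_j$ is a unit. Otherwise the reduction of $\Pi(t)$ would be regular at $\lambda_j^{-1}$. Then $B=K\Pi$ and $A=B\Delta-K$ would force $(A\,|\,B)$ to have rank less than $9$ there, modulo $\mathfrak P$. But this rank does not depend on the quads, and for the quads in (8) one has $\det B(t)=\pm(t-1)^3(t+1)^6$.

*The cubic form.* Put $\langle v,v',v''\rangle=\sum_i\gamma_iv_iv_i'v_i''$. Since
$$-zz'^2\,(d\log z)^3=d\log z\;d\log z'\;d\log z'',$$
this form does not depend on the quads. In the coordinates of A.2 it is $\sum_i(z_i-1)z_i^{-2}\xi_i\xi_i'\xi_i''$. In those coordinates $v_1^\pm$ is odd, and $v_j^\pm$ is even for $j\ge2$. The form vanishes when one or three of its arguments are odd and the rest are even.

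The terms of $C_1$ with $|k|<k_0$ are integral. Summing the two geometric tails, we find that, up to an integral term, $C_1$ equals
$$\kappa_1^2\sum_{j=2}^4\kappa_j\left(\langle v_1^-,v_1^-,v_j^-\rangle\langle v_1^+,v_1^+,v_j^+\rangle\frac{(\lambda_1^2\lambda_j)^{k_0}}{1-\lambda_1^2\lambda_j}+\langle v_1^-,v_1^+,v_j^+\rangle\langle v_1^+,v_1^-,v_j^-\rangle\frac{\lambda_j^{k_0}}{1-\lambda_j}\right).$$
Exactly one of the six denominators is a non-unit, namely $1-\lambda_1^2\lambda_2$. It remains to check that its numerator is a unit.

By the first block in A.2, we may take $v_1^\pm$ with $(V_+,W_+)=(1,-\lambda_1^{\pm1})$. In the second block we may take $v_2^\pm$ with $U=1$. The first two rows then determine $V$ and $W$, which are integral, and the second row reads $V+\lambda_2^{\mp1}W=3-m$. Hence $\langle v_1^\pm,v_1^\pm,v_2^\pm\rangle$ is a unit times
$$V+\lambda_1^{\pm2}W\equiv V+\lambda_2^{\mp1}W=3-m\not\equiv0.$$

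So $C_1$ is not integral, while $C_0$ is. Thus $C_0+C_1\neq0$, and (10) proves Proposition 2. ∎
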